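# STABLE GRADIENT BROWNIAN FLOWS AND SYNCHRONIZATION OF ELLIPTIC DIFFUSIONS

Claude

*Autonomous unpublished manuscript*

We prove that every closed connected Riemannian manifold has an isometric embedding in Euclidean space whose gradient Brownian flow is stable and synchronizing: the Lyapunov exponents are negative, and any two trajectories approach each other exponentially fast. More precisely, given $p<1$, the $p$th moments of the derivative of the flow and of all its exterior powers can be made to decay at any prescribed rate. The range of $p$ is optimal, since the topological obstructions of Elworthy and Rosenberg [*Geom. Funct. Anal.* **6** (1996) 51–78] apply at $p=1$. We also show that any elliptic equation with more noises than dimensions can be stabilized and synchronized by a small state-dependent rotation of its noise, which leaves the law of each trajectory unchanged.

*AMS subject classifications.* 60H10, 37H15, 58J65.

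*Key words and phrases.* Stochastic flow, gradient Brownian system, Lyapunov exponent, moment stability, synchronization, isometric embedding.

**1. Introduction.** A generator determines the law of a diffusion, but not the equation that represents it. If in the Itô equation $dx=b(x)\,dt+\sigma(x)\,dW$ we replace $\sigma(x)$ by $\sigma(x)O(x)$, with $O(x)$ orthogonal, each trajectory keeps its law, because $\int O(x)\,dW$ is again a Brownian motion. Two trajectories driven by the same noise may nevertheless behave very differently after this change. Whether they merge or separate decides whether the present state can be recovered from the past noise alone, which is the subject of synchronization by noise [see Baxendale (1991) and Flandoli, Gess and Scheutzow (2017)].

For Brownian motion on a compact manifold, the classical representation is obtained by embedding the manifold isometrically in Euclidean space and projecting a Euclidean noise on the tangent spaces. The Lyapunov exponents of this *gradient Brownian flow* were studied by Carverhill, Chappell and Elworthy (1986), and Chappell (1986) showed that their sum is negative. Stability, however, is governed by the largest exponent. That exponent is negative for round spheres, for their products and under pinching conditions on the second fundamental form [see Elworthy (1988)]. For general flows its sign is not determined by the generator, as the examples of Le Jan (1985) and Baxendale (1986) show.

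Stability in the mean is restricted by topology. If the first moment of the derivative decays exponentially, the manifold is simply connected [see Li (1994)]. Elworthy and Rosenberg (1996) showed that the same condition on the $q$th exterior power of the derivative forces the $q$th integral homology group to vanish. These arguments give no information on almost sure stability or on moments of order less than one. They leave open which Riemannian manifolds carry a stable gradient flow and, more generally, which diffusions can be represented by a synchronizing flow. For finite Markov chains the second question is related to the road coloring theorem of Trahtman (2009), and every mixing chain has such a representation [Yano and Yasutomi (2011)].

We answer both questions for elliptic diffusions on closed manifolds. Neither the topology, nor the metric, nor the drift presents any obstruction, and this remains true for all moments of order $p<1$. To our knowledge, this was not known even for almost sure stability with arbitrary driving vector fields. In contrast with classical stabilization by noise [Arnold, Crauel and Wihstutz (1983)], the generator is held exactly fixed.

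The construction inserts rapid oscillations that are invisible to a single trajectory but act on the derivative as a multiplicative noise. For embeddings we use the spirals of Nash (1954). For rotations we use the redundant part of the noise, in the terminology of Elworthy, Le Jan and Li (1999).

Section 2 gives the definitions and computes the generator of the derivative process. Section 3 contains examples showing that our hypotheses are needed. Section 4 treats the flat torus, which serves as the local model. The two theorems are stated and proved in Section 5, and Section 6 lists some remaining questions.

## 2. The model.

2.1. *Context and definitions.* Let $(M,g)$ be a smooth, compact, connected Riemannian manifold without boundary, of dimension $d\ge1$. Write $\rho$ for its distance and $\nabla$ for its Levi-Civita connection. Fix a smooth vector field $b$ and put $L=\frac12\Delta+b$. Every smooth elliptic diffusion generator on $M$ has this form for some $g$ and $b$.

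A *system with $m$ noises* is a family $X=(X_1,\dots,X_m)$ of smooth vector fields with $\sum_k\langle X_k,v\rangle^2=|v|^2$ for all $v\in TM$. We also regard $X(x)$ as a linear map $\mathbb R^m\to T_xM$, so that $XX^*=I$. The associated Stratonovich equation is

$$
dx_t=X_0(x_t)\,dt+\sum_{k=1}^mX_k(x_t)\circ dW^k_t,\qquad X_0=b-\tfrac12\sum_{k=1}^m\nabla_{X_k}X_k. \tag{1}
$$

Its generator is $L$ for every $X$. We denote its flow of diffeomorphisms by $\xi_t$.

The *gradient system* of an isometric embedding $\iota:M\to\mathbb R^m$ is given by $X_k=\nabla\iota^k$. A *rotation* of $X$ is a system $XO$, where $O:M\to SO(m)$ is smooth.

Let $\mathcal E=\bigoplus_{q=1}^d\Lambda^qTM$. A linear map $J$ between tangent spaces induces a map $\Lambda J$ between the corresponding fibers of $\mathcal E$.

DEFINITION 1. Let $p,K>0$. A system is *$(p,K)$-stable* if, for some constant $C$,

$$
\sup_{x\in M}\mathbb E\,\|\Lambda D_x\xi_t\|^p\le Ce^{-Kt},\qquad t\ge0.
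$$

By Jensen's inequality, the top Lyapunov exponent then satisfies

$$
\lambda_1:=\lim_{t\to\infty}\frac1t\int_M\mathbb E\log\|D_x\xi_t\|\,\mu(dx)\le-\frac Kp,
$$

where $\mu$ is the invariant probability of $L$.

DEFINITION 2. A system is *$p$-synchronizing* if, for some $C,\kappa>0$,

$$
\mathbb E\,\rho(\xi_tx,\xi_ty)^p\le Ce^{-\kappa t}\rho(x,y)^p,\qquad x,y\in M,\quad t\ge0.
$$

2.2. *Mathematical background.* We use three classical facts.

First, every closed Riemannian manifold of dimension $d$ has a smooth isometric embedding in a Euclidean space whose dimension depends only on $d$ [Nash (1956)].

Second, the derivative of $\xi_t$ solves the linearization of (1), and

$$
\mathbb E\sup_{t\le1}\rho(\xi_tx,\xi_ty)\le C\rho(x,y) \tag{2}
$$

[see Kunita (1990)].

Third, define the *orbit* of a pair $(x,y)$ as the set of pairs obtained by applying to both points a finite composition of flow maps of the fields $X(\cdot)z$, $z\in\mathbb R^m$. The orbits partition $M\times M$. If the Lie algebra generated by the fields $X_k\oplus X_k$, $1\le k\le m$, spans the tangent space at $(x,y)$, then the orbit of $(x,y)$ is a neighborhood of that pair [Chow (1939)]. If an open set meets this orbit, then $(\xi_tx,\xi_ty)$ enters that set before time 1 with positive probability. This follows from the support theorem of Stroock and Varadhan (1972), since the drift is negligible when the controls are run fast.

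We now describe the derivative process $w_t=(\Lambda D_x\xi_t)w$. Let $\mathcal C_p$ be the space of smooth functions on $\mathcal E\setminus0$ such that $F(sw)=s^pF(w)$ for $s>0$. Estimates of the form $O(\cdot)$ on such functions are uniform on the unit sphere bundle. For a vector field $Z$, let $H_Z$ be its horizontal lift to $\mathcal E$. For a field $A$ of endomorphisms of $TM$, put

$$
V_AF(w)=\frac d{dt}\Big|_{t=0}F\big(\Lambda(I+tA)w\big),\qquad
D_AF(w)=\frac12\frac{d^2}{dt^2}\Big|_{t=0}F\big(\Lambda(I+tA)w\big).
$$

At a point $w\in\mathcal E_x$, the quantity $D_AF(w)$ is a quadratic form in $A(x)$, and $V_AH_ZF(w)$ is bilinear in $A(x)$ and $Z(x)$.

LEMMA 1. *The generator of $w_t$ is*

$$
\mathcal L^X=\mathcal K+\sum_{k=1}^mV_{\nabla X_k}H_{X_k}+\sum_{k=1}^mD_{\nabla X_k}, \tag{3}
$$

*where $\mathcal K$ depends only on $g$ and $b$. The first sum vanishes for gradient systems. If some positive $F\in\mathcal C_p$ satisfies $\mathcal L^XF\le-KF$, then $X$ is $(p,K)$-stable.*

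PROOF. Formula (3) is a form of the covariant equation for the derivative flow [see Elworthy (1988)]. The derivative of the flow of a vector field $Z$ is generated on $\mathcal E$ by $\widehat Z=H_Z+V_A$, where $A=\nabla Z$. Hence $\mathcal L^X=\widehat X_0+\frac12\sum_{k\ge1}\widehat X_k^2$. We have

$$
[H_Z,V_A]=V_{\nabla_ZA},\qquad V_A^2=2D_A+V_{A^2},\qquad \nabla(\nabla_ZZ)=\nabla_ZA+A^2+R(\cdot,Z)Z,
$$

where $R$ is the curvature tensor. Therefore

$$
\widehat Z^2-\widehat{\nabla_ZZ}=\big(H_Z^2-H_{\nabla_ZZ}-V_{R(\cdot,Z)Z}\big)+2V_AH_Z+2D_A.
$$

The term in parentheses is a quadratic form in $Z(x)$. Its sum over $Z=X_1,\dots,X_m$ is thus its trace, $\Delta^H-V_{\rm Ric}$, where $\Delta^H$ is the horizontal Laplacian. This proves (3), with $\mathcal K=\widehat b+\frac12\Delta^H-\frac12V_{\rm Ric}$.

For a gradient system, $\sum_kX_k\otimes\nabla X_k=0$, because the second fundamental form is normal to $M$. Finally, if $\mathcal L^XF\le-KF$, then $e^{Kt}F(w_t)$ is a positive supermartingale. Since $F$ is comparable to $|w|^p$, it remains to let $w$ run through an orthonormal basis of $\mathcal E_x$. $\square$

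We shall also use the product rule, for $u\in C^\infty(M)$ and $G\in\mathcal C_p$:

$$
\mathcal L^X(uG)=(Lu)G+u\,\mathcal L^XG+\sum_{k=1}^m(X_ku)(\widehat X_kG). \tag{4}
$$

## 3. Some examples of stability and instability.

3.1. *The first moment.* Take $b=0$ on the unit sphere in $\mathbb R^{d+1}$. The gradient system has $\nabla X_k=-x^kI$, so (3) gives $\mathcal L^X|v|^p=\frac12p(p-d)|v|^p$ on $TM$. For $d\ge2$, tangent vectors contract in the mean.

Now suppose that $M$ is not simply connected, and let $\gamma$ be a shortest noncontractible loop. The loop $\xi_t\gamma$ is noncontractible, hence at least as long as $\gamma$. Taking expectations gives the known obstruction

$$
\sup_x\mathbb E\|D_x\xi_t\|\ge1
$$

for every system. Likewise, on every $M$, the identity $\int_M|\det D_x\xi_t|\,dx=\operatorname{vol}M$ rules out $(p,K)$-stability for $p\ge1$.

3.2. *Systems without redundant noise.* Let $m=d$ and $b=0$. For a unit tangent vector $v$, (3) gives

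$$
\mathcal L^X\log|v|=-\tfrac12{\rm Ric}(v,v)+\tfrac12\sum_k\big(|\nabla_vX_k|^2-2\langle\nabla_vX_k,v\rangle^2\big).
$$

The $X_k$ form an orthonormal frame, so the matrix $\omega_{kl}=\langle\nabla_vX_k,X_l\rangle$ is antisymmetric. The last sum equals $\|\omega\|_{\rm HS}^2-2|\omega v|^2$. It is nonnegative because the nonzero singular values of $\omega$ occur in pairs. Thus ${\rm Ric}\le0$ implies $\lambda_1\ge0$. For instance, Brownian motion on a flat $d$-dimensional torus has no stable representation with $d$ noises.

**4. An illustrative example.** Let $M=(\mathbb R/2\pi\mathbb Z)^d$ and $b=0$. For an integer $N\ge1$, take the gradients of the $2d$ functions $N^{-1}\cos Nx^i$ and $N^{-1}\sin Nx^i$. The derivative of the flow is diagonal, and its entries are independent exponential martingales with volatility $N$. The coordinates $w_I$ of the derivative process, indexed by the nonempty sets $I\subset\{1,\dots,d\}$, therefore satisfy

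$$
\mathbb E|w_I(t)|^p=|w_I(0)|^p\exp\big(-\tfrac12p(1-p)|I|N^2t\big).
$$

4.1. *A smooth Lyapunov function.* This computation suggests the function $\sum_I|w_I|^p$. We need a smooth substitute that tolerates small errors in the coordinate directions. Write $\mathbf e_i$ for the standard basis of $\mathbb R^d$ and $u\otimes u$ for the map $v\mapsto\langle u,v\rangle u$.

LEMMA 2. *Let $0<p<1$. There are $c,\delta_0>0$ and a smooth, positive, $p$-homogeneous function $f$ on $(\bigoplus_{q=1}^d\Lambda^q\mathbb R^d)\setminus0$ such that*

$$
\sum_{i=1}^dD_{u_i\otimes u_i}f(w)\le-c|w|^p\qquad\text{whenever }\max_i|u_i-\mathbf e_i|\le\delta_0.
$$

PROOF. For $0<\varepsilon<1$, put $Q_I=w_I^2+\varepsilon|w|^2$ and $f=\sum_IQ_I^{p/2}$. Dilating the $i$th axis by $1+t$ multiplies $w_J$ by $1+t$ if $i\in J$ and fixes it otherwise. Hence

$$
D_{\mathbf e_i\otimes\mathbf e_i}Q_I^{p/2}=\frac p2\big(\theta_{I,i}-(2-p)\theta_{I,i}^2\big)Q_I^{p/2},\qquad
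\theta_{I,i}=\frac{\mathbf 1_{i\in I}w_I^2+\varepsilon\sum_{J\ni i}w_J^2}{Q_I}\in[0,1].
$$

Let $|w|=1$. If $w_I^2\ge\sqrt\varepsilon$, then $|\theta_{I,i}-\mathbf 1_{i\in I}|\le\sqrt\varepsilon$. Otherwise $Q_I\le2\sqrt\varepsilon$. Consequently, as $\varepsilon\to0$,

$$
\sum_iD_{\mathbf e_i\otimes\mathbf e_i}f\longrightarrow-\tfrac12p(1-p)\sum_I|I|\,|w_I|^p
$$

uniformly on the unit sphere. The limit is strictly negative. Fix a small $\varepsilon$ and use continuity in $(u_1,\dots,u_d)$. $\square$

4.2. *Discussion.* The example does not transfer directly to a general manifold. Nearly orthonormal coordinates exist only locally, and moments are sensitive to rare trajectories that stay in the gaps between charts. The oscillations must also be cut off without changing the metric. Finally, stability does not imply synchronization: for $N\ge2$, two points of the torus that differ by $2\pi/N$ in one coordinate keep this difference forever. The next section deals with these three difficulties.

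**5. Construction of stable and synchronizing systems.** Throughout this section, $0<p<1$ and $K>0$ are fixed. We begin with two lemmas common to both theorems. The first identifies a term whose addition to $\mathcal L^X$ would give stability.

LEMMA 3. *Let $X$ be a system. There exist a finite disjoint union $B$ of closed geodesic balls, functions $\chi,\varphi_1,\dots,\varphi_d\in C^\infty(M)$ and a positive $F\in\mathcal C_p$ such that $\chi$ vanishes outside $B$, the $d\varphi_i$ are linearly independent at each point of $B$, and*

$$
\mathcal L^XF+\chi^2\mathcal DF\le-(K+1)F. \tag{5}
$$

*Here $\mathcal D=\sum_iD_{P_i}$ and $P_i=\nabla\varphi_i\otimes\nabla\varphi_i$. The radii of the balls are smaller than the injectivity radius.*

PROOF. Put $\nu(w)=|w|^p$ and $\mathcal A=\mathcal L^X+K+1$. By (4), there is $C_0\ge1$ such that, for every smooth $u$,

$$
\mathcal A(u\nu)\le\big(\tfrac12\Delta u+C_0|\nabla u|+C_0|u|\big)\nu. \tag{6}
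$$

Let $\varepsilon=1/(8C_0^2)$, and let $C_1$ be the maximum of the heat kernel of $\frac12\Delta$ at time $\varepsilon/2$.

First, we choose $B$. On any sufficiently small geodesic ball, the gradients of the normal coordinates are within $\delta_0$ of a smooth orthonormal frame. By Vitali's covering theorem, there are finitely many disjoint closed balls of this kind whose union $B$ has a complement $G$ of volume at most $1/(2C_1)$. Choose $\varphi_i\in C^\infty(M)$ equal to the $i$th normal coordinate near each ball. Using a partition of unity, choose a positive $\widetilde F\in\mathcal C_p$ that, over each ball, is the function $f$ of Lemma 2 in the chosen frame. Then

$$
\mathcal D\widetilde F\le-c\nu\qquad\text{over }B. \tag{7}
$$

Second, we treat the gaps. Let $\tau(x)$ be the mean exit time of Brownian motion from $G$. It solves $\frac12\Delta\tau=-1$ in $G$, vanishes on $\partial G$ and is smooth on $\overline G$, since $\partial G$ is smooth. From any starting point, the probability of lying in $G$ at time $\varepsilon/2$ is at most $1/2$. The Markov property therefore gives $0\le\tau\le\varepsilon$.

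Set $u=\tau-2C_0^2\tau^2$ on $\overline G$. Then $0\le u\le\varepsilon$, $|\nabla u|\le|\nabla\tau|$ and

$$
\tfrac12\Delta u=-(1-4C_0^2\tau)-2C_0^2|\nabla\tau|^2\le-\tfrac12-2C_0^2|\nabla\tau|^2.
$$

Since $s-2s^2\le\frac18$ for all $s$ and $C_0\varepsilon\le\frac18$, (6) yields $\mathcal A(u\nu)\le-\nu/4$ over $\overline G$.

Third, we combine the two functions. Choose $\eta>0$ such that $\eta\mathcal A\widetilde F\le\nu/8$ everywhere. As $u$ vanishes on $\partial G$, it has smooth extensions to $M$ for which $\sup_B|u|$ is arbitrarily small: multiply any smooth extension by a cutoff equal to one on $\overline G$ and supported near $\overline G$. Put

$$
F=\eta\widetilde F+u\nu.
$$

The operator $\mathcal D$ acts along the fibers, so $\mathcal DF=\eta\mathcal D\widetilde F+u\mathcal D\nu$. By (7), if $\sup_B|u|$ is small enough, then $F>0$ everywhere and $\mathcal DF<0$ over $B$. Moreover, $\mathcal AF\le-\nu/8$ over $\overline G$.

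The set $\{|w|=1,\ \mathcal AF(w)\ge0\}$ is therefore compact and lies over the interior of $B$. Let $\chi_0$ be smooth, positive in the interior of $B$ and zero elsewhere. Then (5) holds when $\chi$ is a sufficiently large multiple of $\chi_0$. $\square$

The second lemma passes from tangent vectors to pairs of points. It uses the following condition on a system:

(A$_\delta$) Every orbit in $M\times M$ contains a pair at distance less than $\delta$.

The transfer of a homogeneous function to a neighborhood of the diagonal follows Baxendale and Stroock (1988).

LEMMA 4. *Suppose that $F\in\mathcal C_p$ is positive and $\mathcal L^XF<-KF$. There are $\delta>0$ and a $C^3$ neighborhood $\mathcal U$ of $X$, among systems with the same number of noises, such that every $Y\in\mathcal U$ is $(p,K)$-stable and every $Y\in\mathcal U$ satisfying* (A$_\delta$) *is $p$-synchronizing.*

PROOF. By (3), the strict inequality persists near $X$, which gives stability.

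Near the diagonal of $M\times M$, write $y=\exp_xv$ and $v=r\theta$ with $|\theta|=1$. Put $V(x,y)=F(v)=r^pF(\theta)$. For a vector field $Z$, the field $Z\oplus Z$ is tangent to $\{v=0\}$, and its linearization there is the restriction of $\widehat Z$ to $TM$. By Taylor's formula, both $Z\oplus Z$, written in the variables $(x,\theta,r)$, and the function $(Z\oplus Z)\log r$ extend smoothly to $r=0$. Their values there are those obtained from $\widehat Z$, and their $C^j$ norms are controlled by the $C^{j+1}$ norm of $Z$.

Let $L_2^Y$ be the generator of the two-point motion of $Y$. It follows that $L_2^YV/V$ extends continuously to $r=0$, with value $\mathcal L^YF/F$, and depends continuously in the uniform norm on $Y\in C^3$. We can thus choose $r_1>0$ and $\mathcal U$ so that $L_2^YV\le-KV$ for $0<r\le r_1$ and $Y\in\mathcal U$.

Let $v_1=\min_{r=r_1}V$. Take a smooth, concave, nondecreasing function $\zeta$ with $\zeta(s)=s$ for $s\le v_1/4$ and $\zeta$ constant on $[v_1/2,\infty)$. Define $\Phi=\zeta(V)$ for $r\le r_1$, and extend it by this constant to the rest of $M\times M$. Then $\Phi$ is comparable to $\rho^p$. Off the diagonal it is smooth and satisfies

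$$
L_2^Y\Phi\le-K\Phi\,\mathbf 1_{\{\rho<\delta\}} \tag{8}
$$

for some $\delta>0$ independent of $Y\in\mathcal U$.

Fix $Y\in\mathcal U$ satisfying (A$_\delta$). For $x\ne y$, put $h(t)=\mathbb E\Phi(\xi_tx,\xi_ty)$. The two trajectories never meet, and $\Phi$ and $L_2^Y\Phi$ are bounded, so Dynkin's formula applies. By (8), $h$ is nonincreasing. By (8), (2) and Markov's inequality,

$$
h'(t)\le-Kh(t)+C\rho(x,y),\qquad t\le1.
$$

Because $p<1$, this gives $h(1)\le\frac12(1+e^{-K})h(0)$ whenever $\rho(x,y)$ is smaller than some $r_2>0$.

For any $x\neq y$, condition (A$_\delta$) and the support theorem show that the pair visits $\{\rho<\delta\}$ before time 1 with positive probability. Hence $h(1)<h(0)$ by (8). The ratio $h(1)/h(0)$ is continuous on the compact set $\{\rho\ge r_2\}$. It is therefore bounded, over all $x\ne y$, by a constant smaller than one. The Markov property and the monotonicity of $h$ complete the proof. $\square$

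5.1. *The gradient case.* We regard $\mathbb R^n$ as a subspace of $\mathbb R^m$ when $n\le m$.

THEOREM 1. *Let $\iota_0:M\to\mathbb R^n$ be a smooth isometric embedding. There is an integer $m$, depending only on $n$ and $d$, with the following property. For every $p\in(0,1)$ and $K>0$, there exist smooth isometric embeddings $\iota:M\to\mathbb R^m$, arbitrarily $C^1$ close to $\iota_0$, whose gradient systems are $(p,K)$-stable and $p$-synchronizing.*

PROOF. Apply Lemma 3 to the gradient system $X$ of $\iota_0$. For $N\ge1$, define $T_N:M\to\mathbb R^{3d}$ by

$$
T_N=\Big(\frac\chi N\cos N\varphi_i,\ \frac\chi N\sin N\varphi_i,\ \sqrt{1-N^{-2}}\,\chi\Big)_{1\le i\le d}.
$$

The quadratic form that it induces on $TM$ is

$$
|dT_N|^2=\sum_{i=1}^d\big(\chi^2(d\varphi_i)^2+(d\chi)^2\big),
$$

which does not depend on $N$. Let $Q=(\iota_0^k\iota_0^l)_{k\le l}$, and choose $\alpha>0$ so large that $\alpha^2g-|dT_N|^2-|dQ|^2$ is a Riemannian metric. Let $j$ be a Nash embedding of this metric. For $N>\alpha$, put

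$$
\iota_N=\Big(\sqrt{1-\alpha^2N^{-2}}\;\iota_0,\ \frac jN,\ \frac QN,\ \frac{T_N}N\Big).
$$

Then $|d\iota_N|^2=g$. The map $\iota_N$ is an embedding because its first block is one, and $\iota_N\to\iota_0$ in $C^1$.

Let $X^N$ be the gradient system of $\iota_N$. The Hessians of the coordinates in the first block converge to those of $\iota_0$. The oscillating coordinates have Hessians

$$
-\chi\cos(N\varphi_i)P_i+O(N^{-1}),\qquad-\chi\sin(N\varphi_i)P_i+O(N^{-1}),
$$

and all other Hessians are $O(N^{-1})$. Since $D_A$ is quadratic in $A$, Lemma 1 gives

$$
\mathcal L^{X^N}F=\mathcal L^XF+\chi^2\mathcal DF+O(N^{-1}).
$$

By (5), $\mathcal L^{X^N}F<-KF$ for large $N$.

In view of Lemma 4, it remains to check (A$_\delta$) for every $\delta>0$. Modulo constants, the span of the coordinates of $\iota_N$ contains all quadratic polynomials in $\iota_0$. The gradient of a quadratic polynomial on $\mathbb R^n$ can be prescribed freely at two distinct points, because a symmetric matrix can send their difference to any vector. Thus the fields $X^N_k\oplus X^N_k$ span $T_xM\oplus T_yM$ whenever $x\ne y$, and all orbits off the diagonal are open. Consequently, moving $y$ toward $x$ along a minimizing geodesic does not change the orbit of $(x,y)$ before $y$ reaches $x$. This proves (A$_\delta$). $\square$

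By Nash's theorem, Theorem 1 applies to every $(M,g)$, with $m$ depending only on $d$. For example, every closed hyperbolic manifold carries a synchronizing gradient Brownian flow with $\lambda_1$ as negative as we wish.

REMARK 1. In a $p$-synchronizing system, (2) and Jensen's inequality give

$$
\mathbb E\sup_{k\le t\le k+1}\rho(\xi_tx,\xi_ty)^p\le Ce^{-\kappa k}.
$$

By the Borel–Cantelli lemma, any two given trajectories almost surely approach each other exponentially fast.

REMARK 2. Let the noise be indexed by $\mathbb R$, and write $\xi_{s,t}$ for the flow from time $s$ to time $t$. Conditioning on the noise before $-t$ gives

$$
\mathbb E\,\rho(\xi_{-s,0}x,\xi_{-t,0}y)^p\le Ce^{-\kappa t},\qquad s\ge t\ge0.
$$

Hence $\xi_{-t,0}x$ converges in probability to a function of the past noise that does not depend on $x$. The stationary diffusion is thus determined by the noise, and it attracts every initial point.

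5.2. *The case of a given equation.* We now keep the number of noises fixed. Section 3.2 shows that the hypothesis $m>d$ cannot be dropped from the next statement.

THEOREM 2. *Let $X$ be a system with $m>d$ noises. For every $p\in(0,1)$ and $K>0$, there exist smooth maps $O:M\to SO(m)$, arbitrarily close to the identity in the uniform norm, such that $XO$ is $(p,K)$-stable and $p$-synchronizing.*

PROOF. We first describe the rotations. The kernel of $X$ is a vector bundle of positive rank, so it has a smooth unit section $a=(a_1,\dots,a_m)$ near any finite disjoint union of closed balls. For a vector field $Z$ supported in this union, define an antisymmetric matrix field $\Omega$ and a rotation $X[Z]$ by

$$
\Omega z=\langle a,z\rangle X^*Z-\langle X^*Z,z\rangle a,\qquad X[Z]=X\exp\Omega.
$$

Since $Xa=0$ and $XX^*=I$,

$$
X[Z]_k=X_k+a_kZ+R_k(x,Z(x)), \tag{9}
$$

where $R_k$ is smooth and vanishes to second order in its second argument.

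Take $B,\chi,\varphi_i,F$ from Lemma 3, and set

$$
Z_N=\frac{\sqrt2\,\chi}N\sum_i\sin(N\varphi_i)\nabla\varphi_i,\qquad S_N=\sqrt2\,\chi\sum_i\cos(N\varphi_i)P_i,\qquad Y=X[Z_N].
$$

The rotation matrix is $I+O(N^{-1})$, and (9) gives

$$
Y_k=X_k+O(N^{-1}),\qquad\nabla Y_k=\nabla X_k+a_kS_N+O(N^{-1}).
$$

Insert these expressions in (3). The first sum changes by $O(N^{-1})$, because $\sum_ka_kX_k=0$. In the second sum, use $\sum_ka_k^2=1$ and expand the products of cosines. We obtain

$$
\mathcal L^YF=\mathcal L^XF+\chi^2\mathcal DF+\sum_\psi\cos(N\psi)\,G_\psi+O(N^{-1}). \tag{10}
$$

Here $\psi$ runs over the functions $\varphi_i$, $2\varphi_i$ and $\varphi_i\pm\varphi_l$ with $i<l$. The functions $G_\psi\in\mathcal C_p$ do not depend on $N$ and are supported over $B$, where $\nabla\psi\ne0$.

We remove the oscillating terms by the perturbed test function method [Papanicolaou, Stroock and Varadhan (1977)]. Put

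$$
F_N=F+\frac2{N^2}\sum_\psi\cos(N\psi)\frac{G_\psi}{|\nabla\psi|^2}.
$$

The coefficients of $\mathcal L^Y$ and of $\widehat Y_1,\dots,\widehat Y_m$ are bounded uniformly in $N$, since they depend on the system only through $Y_k$ and $\nabla Y_k$, $k\ge1$. Also,

$$
L(2N^{-2}\cos N\psi)=-|\nabla\psi|^2\cos N\psi+O(N^{-1}).
$$

Hence (4) and (10) give

$$
\mathcal L^YF_N=\mathcal L^XF+\chi^2\mathcal DF+O(N^{-1}).
$$

By (5), for large $N$ the function $F_N$ is positive and $\mathcal L^YF_N<-KF_N$.

Fix such an $N$, and let $\delta$ and $\mathcal U$ be given by Lemma 4 for $Y$ and $F_N$. It suffices to find a further small rotation of $Y$ that lies in $\mathcal U$ and satisfies (A$_\delta$). The next lemma provides one. $\square$

LEMMA 5. *Let $Y$ be a system with $m>d$ noises and let $\delta>0$. There are smooth maps $O:M\to SO(m)$, arbitrarily $C^3$ close to the identity, such that $YO$ satisfies* (A$_\delta$).

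PROOF. Fix $x_0\in M$, an open coordinate ball $B_0$ centered at $x_0$ of radius less than $\delta$, and a unit section $a$ of $\ker Y$ near $\overline B_0$. Put $a_0=a(x_0)$, and choose $z\in\mathbb R^m$ with $u:=Y(x_0)z\ne0$. We consider fields $Z$ compactly supported in $B_0$ whose 3-jet at $x_0$ vanishes, and write

$$
U=Y[Z]z,\qquad U'=Y[Z]a_0.
$$

In coordinates, induction on $k$ gives

$$
\operatorname{ad}_U^kU'=D^kU'(U,\dots,U)-D^kU(U,\dots,U,U')+\cdots,
$$

where the omitted terms involve only derivatives of order less than $k$. We have $U(x_0)=u$ and $U'(x_0)=0$. By (9), $\operatorname{ad}_U^kU'(x_0)$ therefore equals $D^kZ(x_0)(u,\dots,u)$ plus a function of the $(k-1)$-jet of $Z$.

We can thus choose the jets of $Z$ successively so that, for all $k\ge4$,

$$
\operatorname{ad}_U^kU'(x_0)=c_kv_k,\qquad c_k=k\Big(1+\sup_M\big|\operatorname{ad}^k_{Yz}(Ya_0)\big|\Big),
$$

where $v_k$ runs cyclically through a basis of $T_{x_0}M$. Borel's lemma gives a smooth field with these jets. Since its 3-jet vanishes, multiplying it by a cutoff at a small scale makes its $C^3$ norm arbitrarily small without changing the jets.

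Let $y\notin B_0$. Near $y$ we have $Y[Z]=Y$. The Lie algebra generated by the two-point fields of $Y[Z]$, evaluated at $(x_0,y)$, therefore contains vectors $(v_k,v_k')$ with $|v_k'|\le1/k$. Being a closed subspace, it contains $T_{x_0}M\oplus0$. It also projects onto $T_yM$, so it is the whole tangent space. By Chow's theorem, the orbit of $(x_0,y)$ is a neighborhood of this pair.

Finally, the fields of $Y[Z]$ span $TM$, so every orbit contains a pair $(x_0,y)$. If $y\in B_0$, we are done. Otherwise, join $y$ to $\partial B_0$ by a path outside $B_0$. The orbit is locally constant along this path, and so it contains a pair at distance less than $\delta$. $\square$

A system with $m=d$ can be completed by a zero vector field. Theorem 2 therefore shows that one additional noise always suffices. By Section 3.2, the least number of noises in a stable representation of Brownian motion on a flat $d$-dimensional torus is exactly $d+1$.

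**6. Conclusion.** Every smooth elliptic diffusion on a closed connected manifold is the one-point motion of a stable, synchronizing flow, whose noise fields may be taken to be the gradient fields of an isometric embedding. The topological obstructions to moment stability begin exactly at the first moment. Three questions are not settled here. We have not determined which simply connected Riemannian manifolds carry a Brownian flow that contracts tangent vectors in the mean. We have not sought the smallest codimension in Theorem 1. Finally, the construction uses noise in every tangent direction, so it does not cover generators that are only hypoelliptic.
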